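# Entrywise operations preserving Hankel total positivity of fixed order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fallat, Johnson and Sokal proved that total nonnegativity and total positivity of order $r$ of Hankel matrices are preserved by sums, Hadamard products and Hadamard powers $t\ge r-2$. We characterize all entrywise operations with these properties, in any number of variables and without regularity assumptions. We also determine all sign patterns of the polynomial ones. In one variable, the preservers of total nonnegativity coincide with the preservers of positive semidefiniteness in dimension $r$. In two variables the class is larger: for every $r\ge3$ we give a polynomial that preserves Hankel total positivity of order $r$ but does not preserve positive semidefiniteness of $3\times3$ matrices.

## 1. Introduction and results

A matrix is $TN_r$ (resp. $TP_r$) if all its minors of size at most $r$ are nonnegative (resp. positive). It is TN (resp. TP) if this holds for all minors. Throughout, $r\ge2$, $d=r-1$, $\Omega=(0,\infty)^m$, and $\Pi$ is the space of real one-variable polynomials of degree at most $d$. We write $\theta_j=x_j\,\partial/\partial x_j$ and $\mathbb N=\{0,1,\dots\}$.

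A function $F:\Omega\to\mathbb R$ acts entrywise on $m$-tuples $A=(A_1,\dots,A_m)$ of square matrices of a common size with positive entries. Denote the result by $F[A]$. We consider two classes.

- $F\in\mathcal H_r$ if $F[A]$ is $TN_r$ whenever all $A_j$ are $TN_r$ Hankel matrices, of any size.
- $F\in\mathcal P_r$ if $F[A]$ is positive semidefinite (PSD) whenever all $A_j$ are PSD of size $r$.

### Previous results

Fallat, Johnson and Sokal [FJS] proved that $x+y$, $xy$ and $x^t$ ($t\ge r-2$, $t>0$) lie in $\mathcal H_r$ and preserve $TP_r$ Hankel matrices. Their argument gives $\mathcal P_r\subseteq\mathcal H_r$. The main later results are as follows.

- Belton, Guillot, Khare and Putinar [BGKP2] classified the transforms of TN Hankel matrices of unbounded order, and of tuples of moment sequences. On the positive orthant these are the absolutely monotonic functions.
- For $m=1$, building on [BGKP1], Khare and Tao [KT] determined the sign patterns of polynomials in $\mathcal P_r$ and $\mathcal H_r$. Every negative coefficient needs $r$ positive ones on each side. They also treated real exponents.
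- For $m=1$, Bouthat and Guillot [BG] proved that $f\in\mathcal P_r$ if and only if $f$ is continuous, $f^{(k)}\ge0$ for $0\le k\le d$, and $(\theta^{i+j}f)_{i,j=0}^d$ is PSD, in the sense of distributions. These conditions are already forced by TN Hankel matrices (see Theorems 1 and 5). Thus their theorem gives $\mathcal H_r=\mathcal P_r$ when $m=1$.
- Damase and Khare [DK] classified the multivariable transforms of general and of symmetric $TN_r$ matrices. Their symmetric $2\times2$ case covers our case $r=2$.

To my knowledge, neither a characterization of $\mathcal H_r$ nor its sign patterns were known for $m\ge2$ and $3\le r<\infty$. This is the range in which the following results are new.

### The characterization

Let $X=(X_1,\dots,X_m)$ be real random variables with finitely many values, and put $\varphi_j(s)=\mathbb Ee^{sX_j}$. For $p\in\Pi$ and $N\in\mathbb R^m$ define
$$q_{X,p}(N)=p(\partial_s)^2\prod_j\varphi_j(s)^{N_j}\Big|_{s=0}.$$
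This is a polynomial in $N$ of degree at most $2d$. If $X$ is a constant vector $\lambda$, it equals $p(\lambda\cdot N)^2$.

**Theorem 1.** *Let $F:\Omega\to\mathbb R$ be any function.*

*(a) $F\in\mathcal H_r$ if and only if $F$ is continuous and*
$$q_{X,p}(\theta_1,\dots,\theta_m)F\ge0\tag{1}$$
*as a distribution, for all $p\in\Pi$ and all $X_j$ taking at most $r$ values.*

*(b) $F$ preserves $TP_r$ Hankel matrices if and only if $F\in\mathcal H_r$ and $F$ is not constant on any nonempty open set. For $r\ge3$ it suffices that $F\in\mathcal H_r$ be nonconstant.*

For smooth $F$, condition (1) says that the Euler derivatives of order at most $2r-2$ lie, at every point, in one fixed closed convex cone. The cone is described by a finite-dimensional family of inequalities. Theorems 2 and 4 eliminate the random variables in two important cases.

### Negative coefficients

Let $E\subset\mathbb R^m$ be finite and let $\alpha\notin E$. Take a flag of subspaces $0=V_0\subset\dots\subset V_{m-1}$ with $\dim V_j=j$. Take also a list $\gamma_1,\dots,\gamma_k\in E$ with $0\le k\le d$, repetitions allowed. Put
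$$n_j(\beta)=\#\{i:\beta-\gamma_i\in V_j\}.$$
We say that $E$ **shields** $\alpha$ if, for every flag and list, there is a probability vector $(w_\beta)_{\beta\in E}$ with
$$\sum w_\beta\,\beta=\alpha,\qquad \sum w_\beta\, n_j(\beta)\le n_j(\alpha)\quad(0\le j<m).\tag{2}$$
Only finitely many different linear systems (2) occur.

For points in general position, shielding means that *every closed half-space containing $\alpha$ contains at least $r+m-1$ points of $E$* (Lemma 10). For $m=1$ this is the condition of Khare and Tao.

Call a pair of disjoint finite sets $E_+,E_-\subset\mathbb R^m$ **admissible** if $\mathcal H_r$ contains a function
$$F=\sum_{\beta\in E_+}c_\beta x^\beta-\sum_{\alpha\in E_-}c_\alpha x^\alpha,\qquad c_\beta,c_\alpha>0.\tag{3}$$
For $E\subset\mathbb N^m$, let $\widetilde E\subset\mathbb R^{mr}$ be the set of matrices in $\mathbb N^{m\times r}$ whose vector of row sums lies in $E$.

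**Theorem 2.**

*(a) If $E_\pm\subset(r-2,\infty)^m$, the pair is admissible if and only if $E_+$ shields every point of $E_-$.*

*(b) If $E_\pm\subset\mathbb N^m$, the pair is admissible if and only if $\widetilde E_+$ shields every point of $\widetilde E_-$.*

*For an admissible pair in (a) or (b), the $c_\beta$ may be prescribed arbitrarily, and all sufficiently small $c_\alpha$ work.*

*(c) For arbitrary real exponents, write (3) as $F=F_+-F_-$. The following are equivalent:*

- *$p(\lambda\cdot\theta)^2F\ge0$ for all $\lambda\in\mathbb R^m$ and $p\in\Pi$;*
- *for each $\kappa\in(0,1)$, $(x_1\cdots x_m)^M(F_+-\kappa F_-)\in\mathcal H_r$ for all large $M$.*

**Theorem 3.** *Let $r\ge3$ and $n=2r-1$. For all sufficiently small $\varepsilon>0$, the polynomial*
$$F(x,y)=(xy)^{3n}\Big(\sum_{|k|<2n}x^ky^{k^2}-\varepsilon y^{n^2}\Big)$$
*preserves $TN_r$ and $TP_r$ Hankel matrices. For no $\varepsilon>0$ does it belong to $\mathcal P_3$.*

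The class $\mathcal P_r\subseteq\mathcal P_3$ is closed under sums, products, compositions and pointwise limits. So this preserver cannot be built from the operations of [FJS] together with the one-variable preservers of [KT, BG].

### Two further results

All three operations of [FJS] are homogeneous functions of two variables. In that class the answer is explicit.

**Theorem 4.** *A homogeneous function $F(x,y)$ lies in $\mathcal H_r$ if and only if it is continuous and, in the sense of distributions,*
$$\partial_x^kF\ge0,\quad\partial_y^kF\ge0\quad(0\le k\le d),\qquad p(\theta_x)^2F\ge0\quad(p\in\Pi).$$

The last result is a sharp multivariable form of the Horn–Loewner theorem [H].

**Theorem 5.** *Let $\alpha\in\mathbb N^m$. Then $\partial^\alpha F\ge0$ for every smooth $F\in\mathcal H_r$ if and only if $\prod_j(\alpha_j+1)\le r$. The same holds for $\mathcal P_r$.*

## 2. Proof of Theorem 1

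We use three known facts.

- **(F1)** A Hankel matrix is $TN_r$ if and only if its contiguous square submatrices of size at most $r$ are PSD. It is $TP_r$ if and only if their determinants are positive [FJS, corrigendum].
- **(F2)** $TP_r$ Hankel matrices are dense in the $TN_r$ Hankel matrices [FJS, Corollary 3.4].
- **(F3)** If $a(s)=\sum c_le^{\lambda_ls}$ is a finite sum with $c_l>0$, then $(a(i+j))_{i,j\ge0}$ is TN. Every $k\times k$ TP Hankel matrix arises from such a sum with $k$ terms. This is Gaussian quadrature for the truncated Stieltjes problem; see [CF].

By (F2), zero entries may also be allowed whenever $F$ extends continuously to $[0,\infty)^m$.

The next lemma is a case of Karlin's criterion [K, Chapter 2], which is also used in [BG]. We include a short proof.

**Lemma 6.** *Let $g\in C^\infty(\mathbb R)$ satisfy $p(\partial)^2g\ge0$ for all $p\in\Pi$. Then $(g(i+j))_{i,j=0}^d$ is PSD.*

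*Proof.* After adding $\varepsilon\sum_{l=0}^de^{ls}$, we may assume that the inequality is strict for $p\ne0$. We show by induction on $k\le d$ that $H_k(s)=(g(s+i+j))_{i,j=0}^k$ is positive definite for all $s$. The case $k=0$ is clear.

Define a linear functional by $L(z^i)=g(s+i)$. Let $P$ be the monic polynomial of degree $k$ that is $L$-orthogonal to all lower degrees. It suffices to prove $L(P^2)>0$.

If $P=(z-\zeta)R$, then $L(zR\bar R)=\zeta L(R\bar R)$. Both values of $L$ are positive, because $H_{k-1}(s+1)$ and $H_{k-1}(s)$ are positive definite. Hence $P=\prod(z-e^{\lambda_i})$ with real $\lambda_i$. Now apply
$$h(s+1)-e^\lambda h(s)=\int_0^1e^{\lambda(1-u)}(h'-\lambda h)(s+u)\,du$$
once for each factor of $P^2$. This writes $L(P^2)$ as an integral of $\prod(\partial-\lambda_i)^2g>0$ against a positive weight. ∎

**Continuity.** This step follows the method of Vasudeva [V]. Suppose $F\in\mathcal H_r$ or $F$ preserves $TP_r$ Hankel matrices. Testing $2\times2$ matrices gives $F\ge0$ and
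$$F(y)^2\le F(x)F(z)\quad\text{whenever } y_j^2<x_jz_j\text{ for all }j.$$
Taking $z=x$ shows that $F(y)\le F(x)$ if $y<x$ in every coordinate. So the limits $F^\pm=\lim_{\varepsilon\downarrow0}F(e^{\pm\varepsilon}x)$ exist, and $0\le F^-\le F^+$. The triple $(e^{-\varepsilon}x,e^{\varepsilon}x,e^{4\varepsilon}x)$ gives $(F^+)^2\le F^-F^+$. Thus $F^+=F^-$, and monotonicity gives continuity at $x$.

**Smoothing.** For continuous $F$ and $0\le\rho\in C_c^\infty(\mathbb R^m)$, put
$$F_\rho(x)=\int F(e^{u_1}x_1,\dots,e^{u_m}x_m)\rho(u)\,du.$$
By (F1), $\mathcal H_r$ is a convex cone closed under pointwise limits. It is also invariant under dilations of the variables. Hence $F\in\mathcal H_r$ if and only if all $F_\rho\in\mathcal H_r$. Likewise, (1) holds for $F$ if and only if it holds for all $F_\rho$.

**Part (a).** We may now assume that $F$ is smooth. We have
$$q_{X,p}(\theta)F(x)=p(\partial_s)^2F\big(x_1\varphi_1(s),\dots,x_m\varphi_m(s)\big)\Big|_{s=0}.\tag{4}$$
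Indeed, by the chain rule in logarithmic coordinates, the right side is a constant-coefficient operator in $\theta$ applied to $F$. Taking $F=x^N$ identifies this operator.

Let $F\in\mathcal H_r$ and $g(s)=F(x_1\varphi_1(s),\dots,x_m\varphi_m(s))$. By (F3) and (F1), the matrix $(g((i+j)h))_{i,j=0}^d$ is PSD for $h>0$. Hence $p(\Delta_h/h)^2g(0)\ge0$, where $\Delta_h$ is the forward difference. Letting $h\to0$ gives (1).

Conversely, assume (1). Let $a_1,\dots,a_m$ be sums as in (F3) with at most $r$ terms each, and put $g=F(a_1,\dots,a_m)$. For every $s_0$ we can write $a_j(s_0+s)=a_j(s_0)\varphi_j(s)$, where $X_j$ takes at most $r$ values. By (4), $g$ satisfies the hypothesis of Lemma 6. By (F3), $F[A]$ is therefore PSD for all TP Hankel tuples of size at most $r$. By (F2) the same holds for TN Hankel tuples, and (F1) gives $F\in\mathcal H_r$.

**Part (b).** A $TP_r$ preserver is continuous, so it lies in $\mathcal H_r$ by (F2). The matrices $x_j\left(\begin{smallmatrix}1+\varepsilon&1\\1&1+\varepsilon\end{smallmatrix}\right)$ show that it is not constant near any $x$.

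Conversely, suppose $F\in\mathcal H_r$ is not constant on any nonempty open set. By monotonicity, $F(y)<F(x)$ whenever $y<x$ in every coordinate. In particular $F>0$.

Let $A$ be a TP Hankel tuple of size $k$, where $2\le k\le r$. Decrease the lower right entries slightly to obtain a TP Hankel tuple $A'$. Let $A''$ consist of the leading submatrices of size $k-1$. Then
$$\det F[A]=\det F[A']+\eta\det F[A'']$$
with $\eta>0$ and $\det F[A']\ge0$. Induction gives $\det F[A]>0$, and (F1) applies.

Finally, let $r\ge3$ and suppose $F\in\mathcal H_r$ equals $c$ near $x$. For small $u\in\mathbb R^m$ put $b_n=F(x_1e^{nu_1},\dots,x_me^{nu_m})$. Then $(b_{i+j})$ is $TN_3$ and $b_0=b_1=b_2=c$.

If $c=0$, the inequalities $b_{n+1}^2\le b_nb_{n+2}$ give $b_n=0$ for all $n$. If $c>0$, the leading $3\times3$ minor is $-c(b_3-c)^2$. So $b_3=c$, and inductively $b_n=c$ for all $n$. Every point of $\Omega$ is reached by some $n$ and some small $u$, so $F$ is constant. ∎

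## 3. A uniform comparison of powers

This section reduces the inequalities (1) for sums of monomials to the case of constant $X$, up to uniform constants. The key is to centre each $X_j$ at a median.

For a formal power series $g$, put
$$\langle p,g\rangle=p(\partial_s)g(0)=(g(\partial_z)p)(0).$$
Write $g\preceq h$ if $\langle p^2,g\rangle\le\langle p^2,h\rangle$ for all $p\in\Pi$. The relation $g\succeq0$ means that $g(s+t)$ is a sum of terms $f(s)f(t)$ modulo $(s^r,t^r)$. Consequently
$$g\succeq0,\ h\succeq0\ \Longrightarrow\ gh\succeq0.\tag{5}$$

Let $\eta_{j1},\eta_{j2},\dots$ be copies of the random series $e^{sX_j}/\varphi_j(s)-1$, all independent. They vanish at $s=0$, and
$$\varphi_j(s+t)=\varphi_j(s)\varphi_j(t)\big(1+\mathbb E\,\eta_{j1}(s)\eta_{j1}(t)\big).$$
Raise this to the power $N_j$, multiply over $j$, and apply $p(\partial_s)p(\partial_t)$ at the origin. This gives a Hoeffding-type expansion, valid for all real $N$:
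$$q_{X,p}(N)=\sum_{k\in\mathbb N^m,\ |k|\le d}\ \prod_j\binom{N_j}{k_j}\ \mathbb E\Big\langle p,\ \prod_j\varphi_j^{N_j}\eta_{j1}\cdots\eta_{jk_j}\Big\rangle^2.\tag{6}$$
The bracket is a polynomial in $N$ of degree at most $d-|k|$, since the product of the $\eta$'s is $O(s^{|k|})$.

For the rest of this section, $X$ is a single finitely valued random variable with median $0$. Thus $\Pr(X\ge0)\ge\frac12$ and $\Pr(X\le0)\ge\frac12$. We drop the index $j$.

**Lemma 7.** *Let $S$ be the sum of $d$ independent copies of $X$. Then $p(0)^2\le C\,\mathbb Ep(S)^2$ for all $p\in\Pi$, where $C$ depends only on $d$.*

*Proof.* By induction on $k\le d$ we find $c_k\in(0,1]$, depending only on $k$ and $d$, such that
$$\Pr(|P(S)|\ge c_k)\ge c_k\quad\text{for every }P(z)=\prod_{i=1}^k(1-z/z_i),\quad z_i\in\mathbb C\setminus\{0\}.$$
This implies the lemma. Take $c_0=1$. For $k\ge1$, let $R=|z_1|$ be the largest modulus of a root, and put $\delta=c_{k-1}/(2d)$.

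*Case 1: $\Pr(|X|>\delta R)\le\delta$.* Outside an event of probability at most $c_{k-1}/2$ we have $|S|\le R/2$, and hence $|1-S/z_1|\ge\frac12$. Apply the induction hypothesis to the other factors. It gives $|P(S)|\ge c_{k-1}/2$ with probability at least $c_{k-1}/2$.

*Case 2: $\Pr(|X|>\delta R)>\delta$.* After a reflection, $\Pr(X>\delta R)>\delta/2$. Take independent copies $Y_i,Y_i'$ of $X$ for $1\le i\le d$. With probability at least $(\delta/4)^d$, we have $Y_i\le0$ and $Y_i'>\delta R$ for all $i$. On this event the $d+1$ sums
$$S_l=Y_1'+\dots+Y_l'+Y_{l+1}+\dots+Y_d\qquad(0\le l\le d)$$
are more than $\delta R$ apart. Since $k\le d$, one of them has distance at least $\delta R/2$ from every root, and there $|P|\ge(\delta/2)^k$. Each $S_l$ has the law of $S$. Therefore
$$\Pr\big(|P(S)|\ge(\delta/2)^k\big)\ge\frac{(\delta/4)^d}{d+1}.$$
Take $c_k$ to be the least of the constants obtained in the two cases. ∎

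**Proposition 8.** *For compact $J\subset(r-2,\infty)$ there is $C=C(r,J)$, independent of $X$, such that*
$$C^{-1}\varphi^d\preceq\varphi^N\preceq C\varphi^d\qquad(N\in J).$$

*Proof.* All constants below depend only on $r$ and $J$. On $\Pi$ define operators $T^u=\varphi^u(\partial_z)$ for $u\in\mathbb R$, and a seminorm by
$$\|p\|^2=\sum_{k=0}^d\mathbb E\langle p,\eta_1\cdots\eta_k\rangle^2.$$
We have $\binom Nk>0$ for $k\le d$ and $N>d-1$. So (6) gives
$$\langle p^2,\varphi^N\rangle\asymp\|T^Np\|^2\qquad(N\in J\cup\{d\}).\tag{7}$$

Put $U=T^{-d}$. Since $\mathbb Ep(S)^2=\langle p^2,\varphi^d\rangle$, Lemma 7 and (7), applied to $Up$, give
$$\langle Up,1\rangle^2\le C\|p\|^2.$$
Apply this inequality to $(\eta_1\cdots\eta_k)(\partial_z)p$ for fixed values of $\eta_1,\dots,\eta_k$, and then take expectations. The operators commute, so
$$\mathbb E\langle Up,\eta_1\cdots\eta_k\rangle^2\le C\sum_{l=0}^d\mathbb E\langle p,\eta_1\cdots\eta_{k+l}\rangle^2\le C\|p\|^2.$$
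Here terms with more than $d$ factors vanish. Summing over $k$ gives $\|Up\|\le C'\|p\|$.

Since $\varphi^{-d}-1=O(s)$, the binomial series terminates on $\Pi$:
$$T^u=\sum_{i=0}^d\binom{-u/d}{i}(U-I)^i.$$
Hence both $T^N$ and $T^{-N}$ are uniformly bounded for $N\in J\cup\{d\}$. Thus $\|T^Np\|\asymp\|p\|$, and (7) finishes the proof. ∎

## 4. Shielding

**Proposition 9.** *$E$ shields $\alpha$ if and only if there is a constant $C$ such that*
$$x^\alpha p(\lambda\cdot\alpha)^2\le C\sum_{\beta\in E}x^\beta p(\lambda\cdot\beta)^2\qquad(x\in\Omega,\ \lambda\in\mathbb R^m,\ p\in\Pi).\tag{8}$$

*Proof.* Both statements fail for empty $E$, so assume $E\neq\varnothing$. Put $V_m=\mathbb R^m$ and $n=(n_0,\dots,n_{m-1})$.

*Suppose (2) has no solution for some flag and list.* Then the convex hull of the points $(\beta-\alpha,\ n(\beta)-n(\alpha))$ misses the closed cone $\{0\}\times(-\infty,0]^m$. Separation gives $u\in\mathbb R^m$ and $t=(t_0,\dots,t_{m-1})\ge0$ with
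$$u\cdot(\beta-\alpha)+t\cdot(n(\beta)-n(\alpha))>0\qquad(\beta\in E).\tag{9}$$
After a small perturbation, all $t_j>0$.

Choose linear forms $\ell_1,\dots,\ell_m$ with $V_j=\{\ell_{j+1}=\dots=\ell_m=0\}$. For $\delta\downarrow0$, define
$$\lambda\cdot v=\sum_{j=1}^m\delta^{\,t_j+\dots+t_{m-1}}\ell_j(v),\qquad p(z)=\prod_i(z-\lambda\cdot\gamma_i),\qquad x_j=\delta^{2u_j}.$$
For fixed $v\ne0$ we have $|\lambda\cdot v|\asymp\delta^{e(v)}$, where $e(v)$ is the sum of those $t_j$ with $v\in V_j$. Hence
$$|p(\lambda\cdot\alpha)|\asymp\delta^{t\cdot n(\alpha)},\qquad|p(\lambda\cdot\beta)|=O(\delta^{t\cdot n(\beta)}).$$
By (9), inequality (8) fails for small $\delta$.

*Suppose $E$ shields $\alpha$.* Let $\Gamma$ be the finite set consisting of the standard basis vectors and the nonzero differences of points of $E\cup\{\alpha\}$. Our constant will not depend on $\lambda$. So by continuity we may assume $\lambda\cdot v\ne0$ for all $v\in\Gamma$. We may also assume $p(\lambda\cdot\alpha)\ne0$.

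First we choose the flag. Let $v_j$ minimize $|\lambda\cdot v|$ on $\Gamma\setminus V_{j-1}$, and put $V_j=V_{j-1}+\mathbb Rv_j$. The numbers $\sigma_j=|\lambda\cdot v_j|$ are nondecreasing. Only finitely many bases can be drawn from $\Gamma$. Hence there is $K\ge1$, depending only on $\Gamma$, with $\sigma_j\le|\lambda\cdot v|\le K\sigma_j$ for $v\in\Gamma\cap(V_j\setminus V_{j-1})$. With $\delta_j=\sigma_j/\sigma_{j+1}\le1$, this reads
$$1\le\frac{|\lambda\cdot v|}{\sigma_m\prod_{1\le j<m,\ v\in V_j}\delta_j}\le K\qquad(v\in\Gamma).\tag{10}$$

Next we choose the list. For each complex root $z$ of $p$, counted with multiplicity, let $\gamma\in E$ minimize $|\lambda\cdot\gamma-z|$. If $|\lambda\cdot\gamma-z|\ge\frac12|\lambda\cdot\alpha-z|$, then $|\lambda\cdot\beta-z|\ge\frac12|\lambda\cdot\alpha-z|$ for all $\beta\in E$. Otherwise put $\gamma$ on the list. In that case
$$|\lambda\cdot(\beta-\gamma)|\le2|\lambda\cdot\beta-z|,\qquad|\lambda\cdot(\alpha-\gamma)|\ge\tfrac12|\lambda\cdot\alpha-z|,$$
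and so
$$\frac{|\lambda\cdot\beta-z|}{|\lambda\cdot\alpha-z|}\ge\frac14\,\frac{|\lambda\cdot(\beta-\gamma)|}{|\lambda\cdot(\alpha-\gamma)|}.$$
Multiply over all roots and use (10). For $\beta\in E$ not on the list,
$$\frac{|p(\lambda\cdot\beta)|}{|p(\lambda\cdot\alpha)|}\ge(4K)^{-d}\prod_{j=1}^{m-1}\delta_j^{\,n_j(\beta)-n_j(\alpha)}.$$

Take $w$ as in (2). Since $n_0(\alpha)=0$, the weights vanish on the list. The weighted arithmetic–geometric mean inequality and (2) now give
$$\sum_\beta x^\beta p(\lambda\cdot\beta)^2\ge\prod_{w_\beta>0}\big(x^\beta p(\lambda\cdot\beta)^2\big)^{w_\beta}\ge(4K)^{-2d}x^\alpha p(\lambda\cdot\alpha)^2.\qquad∎$$

Say that $E\cup\{\alpha\}$ is in **general position** if, for every forest with at most $m$ edges on this vertex set, the edge vectors are linearly independent. This is a generic condition, and it always holds when $m=1$.

**Lemma 10.** *Let $D$ range over unions of at most $r-1$ parallel hyperplanes.*

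*(i) If $\alpha\in\operatorname{conv}(E\setminus D)$ for every $D$, then $E$ shields $\alpha$.*

*(ii) If $E$ shields $\alpha$, then $\alpha\in\operatorname{conv}(E\setminus D)$ whenever $\alpha\notin D$.*

*(iii) In general position, $E$ shields $\alpha$ if and only if every closed half-space containing $\alpha$ contains at least $r+m-1$ points of $E$.*

*Proof.* (i) Take $D=\bigcup_i(\gamma_i+V_{m-1})$. All $n_j$ vanish on $E\setminus D$.

(ii) Let $V_{m-1}$ be the direction of the hyperplanes. List one point of $E$ from each hyperplane that meets $E$. Then $n_{m-1}(\alpha)=0$, so the weights in (2) vanish on $D$.

(iii) A set $D$ contains at most $r+m-2$ points of $E$. Otherwise some forest with $m$ edges would have all its edges parallel to one hyperplane. Under the half-space condition, $E\setminus D$ therefore meets every closed half-space containing $\alpha$, and (i) applies.

Conversely, suppose such a half-space meets $E$ in a set $E'$ with $|E'|\le r+m-2$. Let $V$ be spanned by the differences among some $\min(m,|E'|)$ points of $E'$. General position gives $\alpha-\gamma\notin V$ for every $\gamma\in E$. Choose $\lambda\perp V$ with $\lambda\cdot(\alpha-\gamma)\ne0$ for all $\gamma\in E$. At most $r-1$ level sets of $\lambda$ cover $E'$, and they miss $\alpha$. The remaining points of $E$ lie in the complementary open half-space. By (ii), $E$ does not shield $\alpha$. ∎

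## 5. Proofs of Theorems 2 and 3

We use repeatedly that $q(\theta)x^N=q(N)x^N$.

**Proof of Theorem 2(a).** Suppose (3) lies in $\mathcal H_r$. Condition (1) with constant $X=\lambda$ gives (8) for $E=E_+$ and each $\alpha\in E_-$. By Proposition 9, each such $\alpha$ is shielded.

Conversely, given $X$, let $\mu_j$ be a median of $X_j$ and put $\psi_j=e^{-\mu_js}\varphi_j$. By Proposition 8 and (5), for $N\in E_+\cup E_-$,
$$q_{X,p}(N)=\Big\langle p^2,e^{s\mu\cdot N}\prod_j\psi_j^{N_j}\Big\rangle\asymp\Big\langle p^2,e^{s\mu\cdot N}\prod_j\psi_j^{d}\Big\rangle=\mathbb E\,p(\mu\cdot N+Y)^2.$$
Here $Y$ has moment generating function $\prod_j\psi_j^d$, so it does not depend on $N$. The constants do not depend on $X$ or $p$.

Apply (8) to $p(\,\cdot+Y)$ with $\lambda=\mu$, and take expectations. We obtain
$$x^\alpha q_{X,p}(\alpha)\le C\sum_{\beta\in E_+}x^\beta q_{X,p}(\beta)\qquad(\alpha\in E_-),$$
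with all terms nonnegative. Thus (1) holds as soon as $C\sum c_\alpha\le\min c_\beta$. ∎

**Proof of Theorem 2(b).** Let $y\in(0,\infty)^{m\times r}$ and $\lambda\in\mathbb R^{m\times r}$. Define $x$ and $X$ by $x_j\varphi_j(s)=\sum_ky_{jk}e^{\lambda_{jk}s}$. Every pair $(x,X)$ in Theorem 1 arises in this way. For $N\in\mathbb N^m$, the multinomial theorem gives
$$x^Nq_{X,p}(N)=\sum_\nu b_\nu\, y^\nu p(\lambda\cdot\nu)^2.$$
The sum is over $\nu\in\mathbb N^{m\times r}$ with row sums $N$, and the $b_\nu$ are positive constants.

So (1) says that a fixed linear combination of the terms $y^\nu p(\lambda\cdot\nu)^2$ is always nonnegative. Its coefficients are positive on $\widetilde E_+$ and negative on $\widetilde E_-$. Proposition 9 in dimension $mr$ gives both implications. ∎

**Proof of Theorem 2(c).** Assume the second condition. Use (1) with constant $X$, translate $p$ to remove the monomial factor, and let $\kappa\to1$. This gives the first condition.

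Now assume the first condition, and let $M=Ld$ with $L$ a large integer. Given $X$, choose $\mu_j$ so that $L\mu_j$ is a median of the sum of $L$ independent copies of $X_j$. Proposition 8 applies to $\psi_j=(e^{-\mu_js}\varphi_j)^L$.

Thus $Q(u)=\langle p^2,\psi_j^u\rangle$ is a polynomial of degree at most $2d$ satisfying $0\le Q\le CQ(d)$ on $[d,d+1]$. Equivalence of norms on such polynomials gives
$$|Q(d+v)-Q(d)|\le C'|v|\,Q(d)\qquad(|v|\le1).$$
Take $v=N_j/L$ and use (5). For $N\in E_+\cup E_-$ we get
$$q_{X,p}(M\mathbf 1+N)=\big(1+O(1/L)\big)\,\mathbb E\,p(\mu\cdot N+Y)^2$$
uniformly in $X$ and $p$, where $Y$ has moment generating function $\prod_j\varphi_j^M$.

Apply the first condition to $p(\,\cdot+Y)$ and take expectations. For large $L$ the factor $\kappa<1$ absorbs the relative errors. So (1) holds for $(x_1\cdots x_m)^M(F_+-\kappa F_-)$. By [FJS], we may multiply further by $(x_1\cdots x_m)^t$ for any $t>r-2$. This covers all large real $M$. ∎

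**Proof of Theorem 3.** All exponents of $F$ exceed $r-2$. After translation, the positive exponents are the points $e_k=(k,k^2)$ with $|k|<2n$, and the negative exponent is $\alpha=(0,n^2)$.

For $0\le j<n$ put $u=2n-1-j$. The chord from $e_{-u}$ to $e_j$ meets the vertical axis at height $uj\le n^2$. The chord from $e_{-u}$ to $e_u$ meets it at height $u^2\ge n^2$. Hence $\alpha$ lies in the triangle with vertices $e_{-u},e_j,e_u$.

These $n$ triangles have disjoint vertex sets. Any $r-1$ lines contain at most $2r-2=n-1$ points of the parabola, so they miss all the vertices of some triangle. Lemma 10(i) and Theorem 2(a) give $F\in\mathcal H_r$ for small $\varepsilon$. Theorem 1(b) gives the $TP_r$ statement.

For the last assertion, take $A=aa^{\mathsf T}$ and $B=bb^{\mathsf T}$ with
$$a=(e^{-h},1,e^h),\qquad b=(e^{-h^2/2},1,e^{-h^2/2}).$$
Let $c$ be the entrywise product of $h^{-2}(1,-2,1)$ and $\big((a_ib_i)^{-3n}\big)_i$. The monomial $(xy)^{3n}x^ky^l$ contributes
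$$\Big(\frac{2\cosh(kh)e^{-lh^2/2}-2}{h^2}\Big)^2\longrightarrow(k^2-l)^2\qquad(h\to0)$$
to the quadratic form at $c$. Therefore $c^{\mathsf T}F[A,B]c\to-\varepsilon n^4<0$. ∎

## 6. Proof of Theorem 5

**The inequality.** Suppose $\prod(\alpha_j+1)\le r$, and let $F\in\mathcal H_r$ be smooth. We may assume $\alpha\ne0$. Put $w_j=\prod_{i<j}(\alpha_i+1)$. Then $\sum_{i\le j}w_i\alpha_i=w_{j+1}-1$. In particular, $k=\sum_{j=1}^m w_j\alpha_j$ satisfies $k\le d$.

For $x,c\in\Omega$ let
$$G(z)=F(x_1+c_1z^{w_1},\dots,x_m+c_mz^{w_m}).$$
By (1) and (4), $p(z\partial_z)^2G(z)\ge0$ for $z>0$. Choose $p(t)=t(t-1)\cdots(t-k+1)$, so that $p(z\partial_z)=z^k\partial_z^k$. Dividing by $z^k$ and letting $z\downarrow0$ gives $G^{(k)}(0)\ge0$. That is,
$$\sum_{w\cdot\beta=k}\partial^\beta F(x)\,\frac{c^\beta}{\beta!}\ge0.$$

Let $\beta\ne\alpha$ occur in this sum, and let $j$ be the last index at which $\beta$ and $\alpha$ differ. Then $\beta_j<\alpha_j$, since otherwise $\sum_{i\le j}w_i\beta_i\ge w_{j+1}$. Also, all $\beta_i\le k$. So with $c_j=R^{(k+1)^j}$, the term $\beta=\alpha$ has strictly the highest power of $R$. Letting $R\to\infty$ gives $\partial^\alpha F(x)\ge0$.

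**Sharpness.** Suppose $\prod(\alpha_j+1)>r$. For PSD $r\times r$ matrices $A_j$ and $c\in\mathbb R^r$, put
$$Q(\beta)=c^{\mathsf T}(A_1^{\circ\beta_1}\circ\dots\circ A_m^{\circ\beta_m})c\ge0.$$
We claim that there is a constant $C$, independent of the $A_j$ and $c$, with
$$Q(\alpha)\le C\sum_{0\le\beta\le2\alpha,\ \beta\ne\alpha}Q(\beta).$$

Write $A_j$ as the Gram matrix of $u_{j1},\dots,u_{jr}\in\mathbb R^r$, and set
$$U_i=\bigoplus_{0\le\gamma\le\alpha}\ \bigotimes_ju_{ji}^{\otimes\gamma_j},\qquad W=\sum_{i=1}^rc_iU_iU_i^{\mathsf T}.$$
The matrix $W$ has rank at most $r$. Its $(\gamma,\gamma')$ block has squared Frobenius norm $Q(\gamma+\gamma')$.

If the claim fails, there is a sequence of choices with $Q(\alpha)=1$ and $Q(\beta)\to0$ for all other $\beta\le2\alpha$. A subsequence of the matrices $W$ converges. The limit has nonzero blocks exactly where $\gamma+\gamma'=\alpha$, that is, one in each block row and block column. Its rank is thus at least $\prod(\alpha_j+1)>r$, a contradiction.

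Hence
$$F=C\sum_{0\le\beta\le2\alpha,\ \beta\ne\alpha}x^\beta-x^\alpha$$
lies in $\mathcal P_r\subseteq\mathcal H_r$, and $\partial^\alpha F<0$ near the origin. ∎

## 7. Proof of Theorem 4

Necessity follows from Theorem 1 with $X=(1,0)$, and from Theorem 5 applied to the functions $F_\rho$.

For sufficiency we use a two-sided version of the descent argument of [BG]. Let $\tau$ be the degree of $F$. Smoothing preserves homogeneity and the hypotheses, so assume that $F$ is smooth.

Put $g(t)=F(e^t,1)$ and $D=d/dt$. Then $\theta_x$ acts as $D$, and $\theta_y$ acts as $\tau-D$. Write $z^{\underline a}=z(z-1)\cdots(z-a+1)$. For $a,b<d$, the functions $\partial_x^aF(\cdot,1)$ and $\partial_y^bF(1,\cdot)$ are nonnegative and nondecreasing. Hence
$$D^{\underline a}g=e^{at}\,\partial_x^aF(e^t,1)=O(e^{at})\qquad(t\to-\infty),$$
$$(\tau-D)^{\underline b}g=e^{(\tau-b)t}\,\partial_y^bF(1,e^{-t})=O(e^{(\tau-b)t})\qquad(t\to+\infty).$$
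After convolving $g$ once more with a nonnegative compactly supported mollifier, we may assume that all derivatives of the left sides obey the same bounds.

We claim that
$$h=D^{\underline a}(\tau-D)^{\underline b}p(D)^2g\ge0\qquad\text{whenever } a+b+\deg p\le d.\tag{11}$$
We use induction on $a+b$. The case $a=b=0$ is a hypothesis.

Suppose $a+b+\deg p<d$. Applying (11) to the polynomial $(z-c)p(z)$ shows that $e^{-ct}h$ is convex for every real $c$.

- For $c=a$, this convex function is bounded at $-\infty$, so it is nondecreasing. Thus $(D-a)h\ge0$.
- For $c=\tau-b$, it is bounded at $+\infty$, so it is nonincreasing. Thus $(\tau-b-D)h\ge0$.

These are the cases $(a+1,b)$ and $(a,b+1)$ of (11), which proves the claim.

By (6), $q_{X,p}(D,\tau-D)g$ is a nonnegative combination of the functions in (11). By homogeneity, (1) holds on all of $\Omega$. Theorem 1 gives $F\in\mathcal H_r$. ∎
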